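# The complete third-order term in the ground-state energy of the homogeneous dipolar Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-density expansions for the energy and chemical potential of the homogeneous dipolar Bose gas are extended by one full order beyond the Lee-Huang-Yang term. The third-order term consists of a logarithm, a universal function of the dipolar ratio, and one three-body parameter. The function is given by an absolutely convergent integral, and the parameter is related to the energies of two and three particles in a box. For weak potentials with a dipolar tail, we prove matching upper and lower bounds on the energy through two loops. They hold in the thermodynamic limit for every dipolar ratio below one, and Bose-Einstein condensation is not assumed. The transfer to strong potentials relies on the usual assumption of universality.

## I. Introduction

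Quantum fluctuations stabilize dipolar droplets and supersolids [1]. Their description rests on the energy per particle of the homogeneous gas,

$$
\varepsilon_{\rm LHY}=\frac{2\pi\hbar^2an}{m}\Big[1-\epsilon+\frac{128}{15\sqrt\pi}\,\mathcal Q_5(\epsilon)\sqrt{na^3}\Big].\tag{1}
$$

Here $a$ is the scattering length and $\epsilon\equiv\epsilon_{\rm dd}=r_{\rm dd}/a$ is the dipolar ratio. We write $\mathcal Q_l=\overline{U^{l/2}}$, where $U=1+2\epsilon P_2(\mathbf e_d\cdot\mathbf e_q)$ and the bar denotes the average over directions. The Lee-Huang-Yang (LHY) term was found in Refs. [2]. Cherny [3] fixed the leading term by regularizing the interaction at zero momentum, and derived Eq. (1) from Bogoliubov theory and universality.

For short-range forces the next order is known. Wu [4] found its logarithm, Braaten and Nieto [5] the constant under the logarithm, and Tan [6] the relation of this constant to the three-body problem. The logarithm has been proved in the Gross-Pitaevskii regime [7] and as an upper bound in the thermodynamic limit [8]. For dipoles, the mean-field energy has been derived rigorously [9], and the two-body ladder has been studied by the renormalization group [10]. We know of no published expression for the complete third-order term of the dipolar gas, nor of a published proof beyond the LHY order.

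The main results of this paper are Theorems 1 and 2 and the expansions (14) and (15). The theorems treat weak potentials whose range exceeds the interparticle distance, the setting in which Giuliani and Seiringer [11] proved the LHY formula for nondipolar forces. The expansions follow by the universality argument of Refs. [3,5], which is standard but is not a mathematical proof.

Section II states the results. In Sec. III we prove the two-loop formula, and in Sec. IV we find its asymptotics for short ranges. Section V deals with universality and the three-body parameter.

## II. The low-density expansions beyond the Lee-Huang-Yang term

### A. The two-loop energy

Consider $N$ bosons in a periodic cube of side $L$, with the interaction

$$
V(\mathbf q)=g\,U(\mathbf e_q)\,\chi(r_0\mathbf q)\quad(q\neq0),\qquad g=4\pi\hbar^2a_0/m .\tag{2}
$$

Here $a_0$ is the scattering length in the first Born approximation, and $\epsilon$ stands for $r_{\rm dd}/a_0$ when we discuss this model. The form factor $\chi$ is smooth, positive and radial, with $\chi(0)=1$. An example is $\chi=(1+k^2)^{-6}$, for which $V$ is the dipole-dipole potential at $r\gg r_0$, up to exponentially small terms. Following Ref. [3], we put $V(0)=g(1-\epsilon)$. This value enters the energy only through an additive constant.

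We measure lengths in units of $\xi=(8\pi a_0n)^{-1/2}$ and energies in units of $gn$. The density becomes $\nu=n\xi^3=(512\pi^3na_0^3)^{-1/2}$. Without the constant, the Hamiltonian is

$$
H=-\sum_i\nabla_i^2+\frac1{\nu L^3}\sum_{i<j}\sum_{\mathbf k\ne0}w(\mathbf k)e^{i\mathbf k\cdot(\mathbf x_i-\mathbf x_j)},\tag{3}
$$

with $w=U\chi(\mathbf k/\Lambda)$, $\Lambda=\xi/r_0$ and $N=\nu L^3$. If $e$ is its ground-state energy per volume, the energy per particle of the large system is $gn[(1-\epsilon)/2+e/\nu]$.

We need only that $w$ is real and even and that, for some integer $s\ge5$ and all multi-indices $\beta$,

$$
w\ge c\,(1+k)^{-2s},\qquad|\partial^\beta w|\le C_\beta\,k^{-|\beta|}(1+k)^{-2s}\qquad(k\neq0).\tag{4}
$$

These conditions allow a direction-dependent limit at $k=0$. We assume them for $\chi$. They then hold for $w$ when $0\le\epsilon<1$.

Define

$$
\alpha=\sqrt{1+2w/k^2},\qquad\omega=k^2\alpha,\qquad S=1/\alpha .
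$$

Let $\int_k=\int d^3k/(2\pi)^3$, and let $\int_{123}=\int_{k_1}\int_{k_2}$ with $\mathbf k_3=-\mathbf k_1-\mathbf k_2$. A subscript $i$ indicates the argument $\mathbf k_i$. With

$$
\Omega=\sum_i\omega_i,\qquad K^2=\sum_ik_i^2,\qquad M=\sum_{i<j}\mathbf k_i\cdot\mathbf k_j(\alpha_i-1)(\alpha_j-1),
$$

the one-loop and two-loop energies are

$$
e_1=\frac12\int_k(\omega-k^2-w),\qquad e_2=\frac1{24}\int_{123}S_1S_2S_3\Big(2M-\frac{M^2}\Omega\Big).\tag{5}
$$

Expressions of the type $e_2$ are familiar from formal perturbation theory in collective variables [12,13].

**Theorem 1.** *Under conditions (4),*

$$
\lim_{\nu\to\infty}\ \limsup_{L\to\infty}\ \big|\nu(e-e_1)-e_2\big|=0.\tag{6}
$$

### B. The short-range limit

Put $t=w/k^2$, $\tau=1-S-t$ and $M_0=\sum_{i<j}\mathbf k_i\cdot\mathbf k_j\,t_it_j$. The following quantities depend on the form factor and are evaluated at $\Lambda=1$:

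$$
B_2=\int_k\frac{w^2}{2k^2},\qquad B_3=\int_{123}\frac{w_1w_2w_3}{4k_2^2k_3^2},\qquad I_\chi={\rm fp}\!\int_k\frac{w^3}{k^4},
$$

$$
P_\chi(\epsilon)=-\frac{128\pi^3}3\Big[\frac92\,{\rm fp}\!\int_kt^2\Phi+{\rm fp}\!\int_{123}\frac{M_0^2}{K^2}\Big],\qquad\Phi(\mathbf k_1)=\int_{k_2}K^2t_2t_3 .\tag{7}
$$

The finite part fp is obtained by integrating over $k>\kappa$ (or $K>\kappa$), dropping the terms proportional to $1/\kappa$ and $\ln\kappa$, and letting $\kappa\to0$. The function $P_\chi$ is a quartic polynomial in $\epsilon$.

**Theorem 2.** *For $0\le\epsilon\le1$ and $\Lambda\to\infty$,*

$$
e_1=-\frac{B_2}2\Lambda+\frac{2\sqrt2}{15\pi^2}\mathcal Q_5+\frac{I_\chi}{4\Lambda}+o(\Lambda^{-1}),\tag{8}
$$

$$
e_2=\frac{B_3}2\Lambda^2-\frac{\sqrt2}{3\pi^2}B_2\mathcal Q_3\Lambda+\frac{F(\epsilon)+P_\chi(\epsilon)-2W(\epsilon)\ln\Lambda}{1024\pi^3}+o(1).\tag{9}
$$

*The functions $F$ and $W$ do not depend on $\chi$. They are*

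$$
F=\pi\,\overline{\varphi U^2\Big(7+6\ln\frac U2\Big)}+\frac{128\pi^3}3\int_{123}\Big[K^2\tau_1\tau_2(3t_3+\tau_3)-\frac{S_1S_2S_3M^2}\Omega+\Theta(K-1)\frac{M_0^2}{K^2}\Big],\tag{10}
$$

$$
W=\frac{32\pi}3-8\sqrt3+\frac{308\pi-456\sqrt3}5\,\epsilon^2+\frac{2672\pi-4704\sqrt3}{105}\,\epsilon^3+\frac{1332\pi-2736\sqrt3}{35}\,\epsilon^4 .\tag{11}
$$

*The integral in Eq. (10) is taken with $w=U$ and converges absolutely. In it, $\Theta$ is the step function, and*

$$
\varphi=1-\epsilon^2+\Big(\frac52\epsilon-\frac47\epsilon^2\Big)P_2+\frac9{28}\epsilon^2P_4 ,\tag{12}
$$

*where the Legendre polynomials have the same argument as in $U$.*

### C. The expansions of the energy and chemical potential

Numerically,

$$
W\simeq19.65+35.56\,\epsilon^2+2.35\,\epsilon^3-15.84\,\epsilon^4.\tag{13}
$$

At $\epsilon=0$ this is Wu's coefficient $8(4\pi/3-\sqrt3)$.

In Sec. V we express Eqs. (8) and (9) through the exact scattering length and use universality. The result, with $\epsilon=r_{\rm dd}/a$, is

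$$
\varepsilon=\varepsilon_{\rm LHY}+\frac{2\pi\hbar^2a^4n^2}{m}\Big[W(\epsilon)\ln(8\pi na^3)+F(\epsilon)+\frac D{12\pi a^4}\Big]+o(n^2).\tag{14}
$$

The only short-distance information that enters besides $a$ is the three-body parameter $D$. Differentiating $n\varepsilon$ gives the chemical potential

$$
\mu=\frac{4\pi\hbar^2an}m\Big\{1-\epsilon+\frac{32\,\mathcal Q_5}{3\sqrt\pi}\sqrt{na^3}+\frac32na^3\Big[W\ln(8\pi na^3)+\frac W3+F+\frac D{12\pi a^4}\Big]+\cdots\Big\}.\tag{15}
$$

For $\epsilon$ close to one and $na^3=10^{-4}$, the logarithmic term in Eq. (14) is about one fifth of the LHY term. The logarithm itself is then only about $-6$, so there is no reason to neglect the constant.

## III. The two-loop energy in the thermodynamic limit

We put $\delta=\nu^{-1/2}$. At finite $L$, the symbol $\int_k$ means $L^{-3}\sum_{\mathbf k\ne0}$. Throughout, $\vartheta(\mathbf k_1,\mathbf k_2,\mathbf k_3)\in[0,1]$ is a smooth, even, symmetric cutoff, compactly supported in the set where all $\mathbf k_i\neq0$.

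### A. The upper bound

Trial states with a cubic correction go back to Yau and Yin [14]; see also Ref. [8]. For weak potentials a product over cubes suffices.

In Fock space write $\hat\psi=\sqrt{z\nu}+\hat c$. Set $\hat c_0=\hat\gamma_0$ and, for $\mathbf k\ne0$,

$$
\hat c_{\mathbf k}=\tfrac12(S^{1/2}+S^{-1/2})\hat\gamma_{\mathbf k}+\tfrac12(S^{1/2}-S^{-1/2})\hat\gamma^\dagger_{-\mathbf k}.
$$

The normal and anomalous averages in the $\hat\gamma$ vacuum are $n_k=(\alpha+S-2)/4$ and $m_k=(S-\alpha)/4$. Choose $z\nu=\nu-\int_kn_k-\kappa$ with a small $\kappa>0$. Then

$$
H=L^3e_1+\sum\omega\,\hat\gamma^\dagger\hat\gamma+(z-1)H_2+\delta\sqrt z\,H_3+\delta^2H_4,
$$

where $H_2$, $H_3$ and $H_4$ are the normally ordered forms of

$$
\tfrac12\!\int(\hat c+\hat c^\dagger)w(\hat c+\hat c^\dagger),\qquad\int(\hat c+\hat c^\dagger)w(\hat c^\dagger\hat c),\qquad\tfrac12\!\int(\hat c^\dagger\hat c)w(\hat c^\dagger\hat c).
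$$

In the vacuum, the terms with $H_2$ and $H_4$ contribute $\delta^2[I_0+O(\kappa)]$ per volume, where

$$
I_0=\int_{123}\Big[\tfrac12w_3(n_1n_2+m_1m_2)-n_1w_2(n_2+m_2)\Big].
$$

The part of $H_3$ that creates three quasiparticles is $\frac16L^{-3/2}\sum V_3\,\hat\gamma_1^\dagger\hat\gamma_2^\dagger\hat\gamma_3^\dagger$, with

$$
V_3=\tfrac12\sqrt{S_1S_2S_3}\sum_{\rm cyc}w_1(1-\alpha_2\alpha_3).
$$

Expand $A^\dagger=-\frac16L^{-3/2}\sum(\vartheta V_3/\Omega)\hat\gamma_1^\dagger\hat\gamma_2^\dagger\hat\gamma_3^\dagger$ in periodized Meyer wavelets [15]. These are orthonormal Schwartz functions whose Fourier transforms have compact support away from zero. Only finitely many scales occur, and the coefficients decay rapidly with the distances between the centers.

Divide the box into cubes of side $L_0$, dilating the basis by a factor that tends to one if necessary. Let $A_j^\dagger$ contain the terms whose three centers all lie in cube $j$. The trial state is $\prod_j(1+\delta A_j^\dagger)|0\rangle$, normalized.

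Each cube holds zero or three quasiparticles. Hence a normally ordered monomial has zero mean unless it changes the number in every cube by a multiple of three. It follows that $\sum\omega\hat\gamma^\dagger\hat\gamma+\delta\sqrt zH_3$ contributes, per volume,

$$
\delta^2\Big[\frac16\int_{123}(\vartheta^2-2\vartheta)\frac{V_3^2}\Omega+O(L_0^{-1})+o(1)\Big].
$$

The means of $H_2$ and $H_4$ differ from their vacuum values by $O(\delta^2L^3)$. Indeed, only $\hat\gamma^\dagger\hat\gamma$ and $\hat\gamma^\dagger\hat\gamma^\dagger\hat\gamma\hat\gamma$ survive. The direct interaction between different cubes is bounded by $\sup w$ times the squared $L^2$ norm of the change in density. The other terms are summable, because the wavelets decay rapidly and the potential is bounded in real space.

The particle number $N'$ has mean $N-L^3[\kappa+O(\delta^2)]$ and variance $O(L^3)$. So $N'\le N$ with probability tending to one. The ground-state energy $E(N')$ does not increase with $N'$: a particle added in the constant state has zero mean interaction, and the bosonic ground state is the absolute one. Also $-CN'/\nu\le E(N')\le0$. Therefore $E(N)\le\langle H\rangle+o(L^3)$.

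Taking the limits $L\to\infty$, $\delta\to0$, $L_0\to\infty$, $\vartheta\to1$ and $\kappa\to0$ in this order, we obtain

$$
\limsup_{\nu}\,\limsup_{L}\ \nu(e-e_1)\le I_0-\frac16\int_{123}\frac{V_3^2}\Omega.\tag{16}
$$

To identify the right side, put $X=\alpha_1+\alpha_2+\alpha_3-\alpha_1\alpha_2\alpha_3-2$ and $h=1-S$. Then

$$
\sum_{\rm cyc}w_1(1-\alpha_2\alpha_3)=M+\tfrac12\Omega X,
$$

and, after symmetrization in the indices,

$$
\frac{S_1S_2S_3}{24}\Big(2M+MX+\frac{\Omega X^2}4\Big)=\frac{w_3}2(n_1n_2+m_1m_2)-n_1w_2(n_2+m_2)+\frac{\mathbf k_1\cdot\mathbf k_2}4(h_1h_2-4n_1n_2).
$$

To verify these identities, substitute $w=k^2(\alpha^2-1)/2$ and $2\mathbf k_1\cdot\mathbf k_2=k_3^2-k_1^2-k_2^2$, and compare the coefficients of $k_3^2$. The last term is odd in $\mathbf k_1$ and integrates to zero. Hence the right side of Eq. (16) equals $e_2$.

### B. The lower bound and the regularization of the density

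The idea is to complete a square in the kinetic energy, using the logarithmic derivative of an approximate ground state. The obstacle is that the remainder is a polynomial in the density fluctuation, whose high moments are not known. We therefore insert a regularized density, chosen so that the regularization itself controls these moments.

**Notation.** Let $\Psi>0$ be the ground state, and define

$$
\rho=\sum_i\delta^{(3)}(\mathbf x-\mathbf x_i),\qquad\eta=\delta\,(\rho-\nu),\qquad y=w^{1/2}\eta.
$$

Functions of $\mathbf k$ act as Fourier multipliers and annihilate constants unless stated otherwise. The bracket $\langle\cdot\rangle$ averages over $\Psi^2$ and over $\mathbf x$. The norms $\|\cdot\|_p$ and the Sobolev norms refer to this average. The average over particle positions is $\langle f\rangle_\rho=\langle(1+\delta\eta)f\rangle$.

We use Mikhlin's theorem on the torus [16]. If $|\partial^\beta f|\le C_\beta k^{-|\beta|}(1+k)^\mu$, the multiplier $f$ maps $W^{j,p}$ into $W^{j-\mu,p}$ for $1<p<\infty$, uniformly in $L$. If $\mu<-3$, dyadic decomposition also bounds its kernel by $C(1+x)^{-3}$.

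The potential energy per volume is $\frac12\|y\|_2^2-\frac12\int_kw$. The constant trial function gives $e\le0$, so

$$
\|y\|_2\le C,\qquad|\langle\eta f\rangle|\le C\|f\|_{W^{s,2}}.\tag{17}
$$

Let $\bar\rho$ be the convolution of $\rho/\nu$ with the periodization of $(1+x^2)^{-3}$. Then $\|\bar\rho\|_2\le C$. The Sobolev embedding on unit balls and the Schwarz inequality give

$$
\langle|f|^2\rangle_\rho\le C\|f\|^2_{W^{1,4}}.\tag{18}
$$

Put $\boldsymbol\sigma(\mathbf x_i)=\delta^{-1}\nabla_i\ln\Psi$. For a vector field $\mathbf b(\mathbf x)$ that depends on the configuration, integration by parts gives

$$
2\langle\boldsymbol\sigma\cdot\mathbf b\rangle_\rho=\langle\mathbf b\cdot\nabla\eta\rangle-\langle\mathcal D\mathbf b\rangle_\rho,\tag{19}
$$

where $\mathcal D\mathbf b(\mathbf x)$ is the divergence in $\mathbf x'$, at $\mathbf x'=\mathbf x$, of the functional derivative of $\mathbf b(\mathbf x)$ with respect to $\eta(\mathbf x')$. The kinetic energy per volume is $\langle|\boldsymbol\sigma|^2\rangle_\rho$. Hence, with $\mathcal S=\langle|\boldsymbol\sigma+\mathbf b|^2\rangle_\rho\geq0$,

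$$
e=\mathcal S-\langle|\mathbf b|^2\rangle_\rho-\langle\mathbf b\cdot\nabla\eta\rangle+\langle\mathcal D\mathbf b\rangle_\rho+\tfrac12\|y\|_2^2-\tfrac12\!\int_kw.\tag{20}
$$

**The regularized field.** Let $\Gamma=\alpha/(1+\alpha)$, with $\Gamma=1$ on constants, so that $\frac12\le\Gamma\le1$. Fix $0<\theta<1$ and put $\lambda=\theta\delta^2$. For each configuration, let $v$ minimize the strictly convex functional

$$
\int\Big[\tfrac12(y-v)\Gamma(y-v)+\tfrac\lambda8v^8\Big]d^3x.
$$

This is Moreau's proximal map [17], taken in the metric $\Gamma$. The remainder $r=y-v$ satisfies

$$
\Gamma r=\lambda v^7.\tag{21}
$$

Since $\Gamma-\frac12$ is smoothing, $v$ is continuous. The implicit function theorem shows that it is differentiable in the particle positions, with $dv=(1-\Xi\Gamma)\,dy$. Here

$$
\Xi=\Gamma^{-1}-(\Gamma+\Pi)^{-1},\qquad\Pi=7\lambda v^6,\qquad0\le\Xi\le\Gamma^{-1}\Pi\Gamma^{-1},\qquad\Xi\le2.\tag{22}
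$$

**The vector field.** Put $u=(\alpha-1)/2$ and $\zeta=w^{-1/2}v$. We take $\mathbf b=\mathbf b_1+\delta\mathbf b_2$, where

$$
\mathbf b_1=\nabla u\,\zeta,\qquad\mathbf b_2=\frac12\int_{123}(-i\mathbf k_1)\,c_1\,\zeta_{\mathbf k_2}\zeta_{\mathbf k_3}e^{-i\mathbf k_1\cdot\mathbf x},
$$

$$
c_1=(1-\vartheta)\frac{2\,\mathbf k_2\cdot\mathbf k_3\,u_2u_3}{\omega_1}+\vartheta\frac M{2\Omega},
$$

and $c_2$, $c_3$ are defined cyclically. Thus $\mathbf b_2$ equals $-\nabla\omega^{-1}|\mathbf b_1|^2$ plus a bilinear term with a Schwartz kernel. Mikhlin's theorem gives

$$
\|\mathbf b_1\|_{W^{s+1,p}}\le C\|v\|_p,\qquad\|\mathbf b_2\|_{W^{s+1,p}}\le C\|v\|_{2p}^2.\tag{23}
$$

Constants $C$ may depend on $w$ and $\vartheta$, but not on $\delta$, $L$ or $\theta$. We now evaluate the terms of Eq. (20).

*(i) Zeroth order.* We have $k^2u/w=1-\Gamma$ and $k^2u^2/w=\Gamma-\frac12$. Together with Eq. (21), these give

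$$
\tfrac12\|y\|_2^2-\langle\mathbf b_1\cdot\nabla\eta\rangle-\langle|\mathbf b_1|^2\rangle\ \ge\ \tfrac12\|r\|_2^2+\langle v\,\Gamma r\rangle=\tfrac12\|r\|_2^2+\lambda\|v\|_8^8\equiv\mathcal G .
$$

The inequality comes only from the zero mode. This positive term is the reason for the choice of $\Gamma$.

*(ii) First order.* The coefficient of $\delta$ in $-\langle|\mathbf b|^2\rangle_\rho-\langle\mathbf b\cdot\nabla\eta\rangle$ is $-\langle\eta|\mathbf b_1|^2+\mathbf b_2\cdot(\nabla\eta+2\mathbf b_1)\rangle$. Insert $\eta=\zeta+w^{-1/2}r$. The part cubic in $\zeta$ vanishes because $\sum_i\omega_ic_i=M/2$. There remains $-\langle rj\rangle$, where

$$
j=w^{-1/2}\big(|\mathbf b_1|^2-\nabla\cdot\mathbf b_2\big),\qquad\|j\|_p\le C\|v\|_{2p}^2.
$$

*(iii) The main part of $\mathcal D\mathbf b$.* Let $\mathcal D_0$ be computed with $dv=dy$. Then $\mathcal D_0\mathbf b_1=\int_kk^2u$, which combines with $-\frac12\int_kw$ into $e_1$. The field $\mathcal D_0\mathbf b_2$ is obtained from $\zeta$ by the multiplier $-\int_{k_3}\mathbf k_1\cdot\mathbf k_3\,c_1$, which is bounded by $Cw_2$. Its spatial mean is zero, so $\langle\mathcal D_0\mathbf b_2\rangle_\rho=\delta\langle\eta\,\mathcal D_0\mathbf b_2\rangle$.

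*(iv) The correction to $\mathcal D\mathbf b$.* Let $\mathbf f_x$ be the functional derivative of $\mathbf b_i(\mathbf x)$ with respect to $v$, and let $\mathbf g_x$ be the $\mathbf x$-gradient of the kernel of $w^{1/2}$. Then

$$
(\mathcal D_0-\mathcal D)\mathbf b_i=(\mathbf f_x,\Xi\Gamma\mathbf g_x),\qquad|(\mathbf f_x,\Xi\Gamma\mathbf g_x)|^2\le(\mathbf f_x,\Xi\mathbf f_x)(\mathbf g_x,\Pi\mathbf g_x),
$$

where the parentheses denote the $L^2$ product on the torus.

For $\mathbf b_1$, both $\mathbf g_x$ and $\Gamma^{-1}\mathbf f_x$ are bounded by $C(1+|\mathbf x-\mathbf x'|)^{-3}$. By Eq. (22), the average correction is at most $C\ell$, where $\ell=\lambda\langle v^6\bar\rho\rangle$.

For $\mathbf b_2$, the derivative in the direction $e^{i\mathbf k\cdot\mathbf x}$ has $W^{1,4}$ norm at most $C(1+k)^{-s-1}\|v\|_4$. Parseval's identity, Eq. (18) and $\Xi\le2$ then bound the average correction by $C\|v\|_4\ell^{1/2}$.

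Finally, $\bar\rho$ is a constant plus $\delta$ times an $L^p$-bounded operator applied to $v+r$. Equation (21) gives $\|\lambda v^6\|_2\le\lambda+\|r\|_2$. Hence

$$
\ell\le C\lambda\|v\|_6^6+C\delta(\mathcal G+\lambda).\tag{24}
$$

**The resulting bound.** The term $\delta^3\langle\eta|\mathbf b_2|^2\rangle$ is estimated by Eqs. (17) and (23). Collecting everything, we find

$$
e-e_1\ge\mathcal S+\mathcal G+\delta^2\mathcal E-\delta\langle rj\rangle-C\big(\ell+\delta\|v\|_4\ell^{1/2}+\delta^3\|v\|_8^4\big),\tag{25}
$$

$$
\mathcal E=-\langle|\mathbf b_2|^2\rangle-2\langle\eta\,\mathbf b_1\cdot\mathbf b_2\rangle+\langle\eta\,\mathcal D_0\mathbf b_2\rangle,\qquad|\mathcal E|\le C(1+\|v\|_8^4).
$$

Since $\mathcal G$ contains $\theta\delta^2\|v\|_8^8$, Young's inequality yields, for small $\delta$,

$$
e-e_1\ge\mathcal S+\tfrac12\mathcal G-C_\theta\delta^2.\tag{26}
$$

It suffices to consider sequences $\delta\to0$ along which $L$ grows so fast that $e\le e_1+C\delta^2$, by Sec. III A, and the sum $e_1$ differs from its limit by $o(\delta^2)$. Along such sequences,

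$$
\mathcal S=O(\delta^2),\qquad\|r\|_2=O(\delta),\qquad\|v\|_8=O(1).\tag{27}
$$

Equation (21) also gives $\|r\|_{8/7}=O(\delta^2)$. By interpolation $\|r\|_{4/3}=O(\delta^{5/3})$, and so $\delta\langle rj\rangle=o(\delta^2)$.

### C. The Gaussian limit

It remains to evaluate $\mathcal E$. We show that $y$ converges to the stationary Gaussian field with spectral density $wS$, using Eq. (19) in the manner of Stein [18].

Let $f$ be a real function whose Fourier transform is smooth and compactly supported away from zero. Put $Y(\mathbf x)=\int f(\mathbf x'-\mathbf x)y(\mathbf x')d^3x'$, and apply Eq. (19) to the field

$$
\mathbf b'(\mathbf x')=\int(\nabla\omega^{-1}w^{1/2}f)(\mathbf x'-\mathbf x)\,e^{i\varkappa Y(\mathbf x)}\,d^3x .
$$

This field, $\mathcal D\mathbf b'$, and all their spatial derivatives are bounded. By Eqs. (17), (18) and (27), we may replace $\langle\cdot\rangle_\rho$ by $\langle\cdot\rangle$ and $\boldsymbol\sigma$ by $-\nabla u\,\eta$, with an error $O(\delta)$. Since $1+2u=\alpha$, the result is

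$$
\langle Ye^{i\varkappa Y}\rangle=i\varkappa\,\langle e^{i\varkappa Y}\rangle\int_k|f_{\mathbf k}|^2wS+O(\delta).
$$

This is the differential equation for a Gaussian characteristic function. As $f$ is arbitrary, the smeared fields converge jointly in law. By Eq. (27), the same holds for $v$, together with its moments of order below eight.

No spectral weight escapes to $k=0$ or to infinity. To see this, use $\Psi$ as a trial state for the interaction $(1-\varkappa)w$, and apply Eq. (26) to that interaction:

$$
\frac\varkappa2\Big(\|y\|_2^2-\int_kw\Big)\le e_1[w]-e_1[(1-\varkappa)w]+O(\delta^2).
$$

Letting $\delta\to0$ and then $\varkappa\to0$ gives $\limsup\|y\|_2^2\le\int_kwS$.

Now let $\mathsf P$ be the difference of two dilates of a smooth low-pass filter. For a wide enough band, $\limsup\|v-\mathsf Pv\|_2$ is arbitrarily small. By Eq. (27), the same is true in $L^7$. Hence $\|v\|_4$ and $\|v\|_6$ tend to their Gaussian values, which do not depend on $\theta$. In $\mathcal E$ we may replace both $y$ and $v$ by $\mathsf Pv$.

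The terms of $\mathcal E$ are then moments of the smeared field integrated against integrable kernels, with two exceptions.

- The multiplier in $\mathcal D_0\mathbf b_2$ converges uniformly on the band to a continuous function. It enters a quadratic form, so it can be approximated by a smooth one.
- The operator $\nabla\omega^{-1}$ acts on $|\mathbf b_1|^2$. We insert a second filter $\mathsf P'$. The $L^2$ error is at most $C\|(1-\mathsf P')(|\mathbf b_1|^2-b_*)\|_2$, where $b_*$ is the Gaussian mean of $|\mathbf b_1|^2$. The square of this norm is again an admissible moment, and its Gaussian limit vanishes as $\mathsf P'\to1$.

Wick's theorem therefore applies. The three terms of $\mathcal E$ give

$$
\mathcal E\to\int_{123}\Big[-\tfrac12k_1^2c_1^2S_2S_3+\mathbf k_1\cdot\mathbf k_3\,c_1S_2(2u_3S_3-1)\Big]=\frac16\int_{123}S_1S_2S_3\sum_i\omega_i(c_i-c_i^2),\tag{28}
$$

where we used $2uS=1-S$ and symmetrized.

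By Eqs. (24) and (25), $\liminf\nu(e-e_1)$ is at least the expression (28) minus $C\sqrt\theta$. Let $\theta\to0$ and then $\vartheta\to1$. Now $c_i\to M/(2\Omega)$, and Eq. (28) tends to $e_2$ by dominated convergence. Together with Eq. (16), this proves Theorem 1.

## IV. The short-range asymptotics of the two-loop energy

### A. The separation of scales

For Eq. (8), write the integrand of $e_1$ as $-w^2/(4k^2)$ plus a remainder. At $w=U$, the remainder integrates to $2\sqrt2\,\mathcal Q_5/(15\pi^2)$. In the difference between the remainders for $w$ and $U$, rescale $\mathbf k$ by $\Lambda$. After multiplication by $\Lambda$, the integrand is dominated by $C|\chi-1|/k^4$ and tends to $U^3(\chi^3-1)/(4k^4)$. This proves Eq. (8). The same argument gives

$$
\int_k\tau=-\frac{2\sqrt2}{3\pi^2}\mathcal Q_3-\frac3{2\Lambda}\,{\rm fp}\!\int_kt^2\Big|_{\Lambda=1}+o(\Lambda^{-1}).\tag{29}
$$

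Since $\int_{123}\mathbf k_1\cdot\mathbf k_2\,h_1h_2=0$ by parity, the part of $e_2$ linear in $M$ equals $\frac1{24}\int_{123}K^2h_1h_2h_3$. With $h=t+\tau$, this becomes

$$
\frac{B_3}2\Lambda^2+\frac\Lambda8\int_k\tau(\mathbf k)\,\Phi(\mathbf k/\Lambda)+\frac1{24}\int_{123}K^2\tau_1\tau_2(3t_3+\tau_3).\tag{30}
$$

Uniformly in $\Lambda$, we have $t\le Ck^{-2}$ and $|\tau|\le C\min(k^{-2},k^{-4})$. The last integral therefore converges to its value at $w=U$.

The function $\Phi$ is the Fourier transform of $-4t\nabla^2t-2|\nabla t|^2$, where $t$ is taken in real space at $\Lambda=1$. At large distances $t=(1-\epsilon P_2)/(4\pi x)+O(x^{-3})$, so this combination equals

$$
\frac1{16\pi^2x^4}\Big[-2+2\epsilon^2+\Big(\frac{32}7\epsilon^2-20\epsilon\Big)P_2+\frac{108}7\epsilon^2P_4\Big]+O(x^{-6}).
$$

The nonanalytic parts of the Fourier transforms of $P_l/x^4$ for $l=0,2,4$ are $-\pi^2k$, $-\pi^2kP_2/4$ and $\pi^2kP_4/24$. Hence

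$$
\Phi(\mathbf k)=4B_2+k\varphi/8+O(k^2),\qquad|\Phi(\mathbf k)-4B_2|\le Ck,\tag{31}
$$

with $\varphi$ given by Eq. (12).

We split the middle term of Eq. (30) into three parts.

1. The constant $4B_2$ multiplies Eq. (29). This produces the term of Eq. (9) linear in $\Lambda$, and a finite part.
2. The difference $\Phi-4B_2$ multiplies $\tau+\frac32t^2\Theta(k-1)$, which is $O(k^{-6})$ at large $k$. Dominated convergence applies, and the radial integral is elementary:
$$
\int_0^\infty k^3dk\Big[1-\frac k{\sqrt{k^2+2U}}-\frac U{k^2}+\frac{3U^2}{2k^4}\Theta(k-1)\Big]=\frac{U^2}8\Big(7+6\ln\frac U2\Big).
$$
This produces the first term of $F$.
3. After rescaling, the rest is $-\frac3{16}\int_{k>1/\Lambda}t^2(\Phi-4B_2)$. By Eq. (31), it contains the logarithm $-3\,\overline{\varphi U^2}\ln\Lambda/(256\pi^2)$.

The finite parts from the first and third pieces add up to $-\frac3{16}\,{\rm fp}\int_kt^2\Phi$, which is the first term of $P_\chi/(1024\pi^3)$.

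Consider now the part of $e_2$ quadratic in $M$. For $K\le1$ its integrand is at most $CK^{-2}$, because $k(\alpha-1)$ is bounded. For $K>1$, let $k_3$ be the smallest momentum. The function $\mathbf k(\alpha-1)$ is odd and has gradient $O(k^{-2})$ at large $k$. Hence

$$
|\mathbf k_1(\alpha_1-1)+\mathbf k_2(\alpha_2-1)|\le Ck_3/K^2,
$$

and therefore $|M|\le CK^{-2}$. The same reasoning gives $|M_0|\le CK^{-2}$ and, for $k_3>1$, $|M-M_0|\le CK^{-2}k_3^{-2}$. It follows that

$$
\Big|\frac{S_1S_2S_3M^2}\Omega-\frac{M_0^2}{K^2}\Big|\le\frac{C\min(1,k_3^{-2})}{K^6}.
$$

This bound is integrable and uniform in $\Lambda$ and in $0\le\epsilon\le1$. The subtracted integral thus converges to the last two terms of Eq. (10).

After rescaling, the subtraction leaves $-\frac1{24}\int_{K>1/\Lambda}M_0^2/K^2$. Its finite part completes $P_\chi$. It remains to compute its logarithm.

### B. The coefficient of the logarithm

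The three momenta form a triangle with angles $\beta_i$ and circumradius $\varrho$, so that $k_i=2\varrho\sin\beta_i$. After averaging over its orientation, the measure is

$$
\frac{(k_1k_2k_3)^2}{8\pi^4}\,d\ln\varrho\;d\beta_1\,d\beta_2 .
$$

At small momenta $w=U$, and

$$
M_0=-\frac\varrho{k_1k_2k_3}\sum_{\rm cyc}U_1U_2\sin2\beta_3 .
$$

In this subsection, let $P_2$ refer to the angle between $\mathbf e_d$ and the normal to the triangle. Then $U_i=p+q\cos\psi_i$, with $p=1-\epsilon P_2$ and $q=\epsilon(1-P_2)$. Here $\psi_i$ is twice the angle between $\mathbf k_i$ and the projection of $\mathbf e_d$ on the plane. The differences of the $\psi_i$ equal $\pm2\beta_i$ modulo $2\pi$.

Put $Z=\sum_je^{i\psi_j}$ and $\Sigma=\sum_j\sin2\beta_j$. Expanding in exponentials gives

$$
K^2=\varrho^2(9-|Z|^2),\qquad\sum_{\rm cyc}U_1U_2\sin2\beta_3=\Sigma\Big[p^2+pq\,{\rm Re}Z+\frac{q^2}4(|Z|^2-1)\Big].
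$$

Averaged over the phase of $Z$, the square of the bracket is

$$
\Big[p^2+\frac{q^2}4(|Z|^2-1)\Big]^2+\frac12p^2q^2|Z|^2 .
$$

We must divide this by $9-|Z|^2$ and integrate with the weight $\Sigma^2d\beta_1d\beta_2$. The weight has total mass $3\pi^2/4$, and the mean of $|Z|^2$ is one. Polynomial division gives the mean value

$$
G=J\Big(p^4+\frac{17}2p^2q^2+4q^4\Big)-p^2q^2-\frac{q^4}2,
$$

where $J$ is the mean of $1/(9-|Z|^2)$.

The denominator $9-|Z|^2=2\sum_j(1-\cos2\beta_j)$ is the symbol of the Laplacian on the triangular lattice. Moreover,

$$
\Sigma^2=\sum_j(1-\cos2\beta_j)-\sum_{i<j}[1-\cos(2\beta_i-2\beta_j)]+\frac12\sum_j(1-\cos4\beta_j).
$$

Therefore $J=R_1-R_2+R_3/2$, where $R_i$ is the resistance between $i$th neighbors on the triangular lattice of unit resistors. The known values [19] are

$$
R_1=\frac13,\qquad R_2=\frac{2\sqrt3}\pi-\frac23,\qquad R_3=\frac83-\frac{4\sqrt3}\pi,
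$$

so that $J=7/3-4\sqrt3/\pi$.

This part of $e_2$ thus contains $-\overline G\ln\Lambda/(256\pi^2)$. Adding the logarithm found in Sec. IV A, we have $W=2\pi(3\,\overline{\varphi U^2}+\overline G)$. The moments $\overline{P_2^2}=1/5$, $\overline{P_2^3}=2/35$ and $\overline{P_2^4}=3/35$ give

$$
\overline{\varphi U^2}=1+\frac95\epsilon^2+\frac4{35}\epsilon^3-\frac67\epsilon^4,
$$

$$
\overline G=J\Big(1+\frac{57}5\epsilon^2+\frac{28}5\epsilon^3+\frac{342}{35}\epsilon^4\Big)-\frac65\epsilon^2-\frac{24}{35}\epsilon^3-\frac65\epsilon^4 .
$$

This is Eq. (11), and Theorem 2 is proved.

## V. The universality of the expansions and the three-body parameter

The theorems describe the limit $\nu\to\infty$ followed by $\Lambda\to\infty$, where $a_0\ll n^{-1/3}\ll r_0\ll\xi$. To treat a fixed potential at $n\to0$, we adopt the universality assumption of Refs. [3,5]: the low-energy physics is described by the dipolar tail together with local interactions. We suppose that the nondipolar tail decays as $r^{-6}$ or faster and that recombination can be neglected.

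The local interactions are the contact term, two-body terms with two gradients, the three-body contact term, and operators of higher dimension. For identical bosons, the two-gradient terms are equivalent to a change $\delta V(\mathbf q)$ quadratic in $\mathbf q$, up to a shift of the three-body coupling. Momenta of order $1/\xi$ then contribute $\frac12\int_q\delta V\,(S-1)\propto n^{5/2}$ to the energy per particle, which is beyond our accuracy.

Each loop at the scale $1/\xi$ brings a factor $\sqrt{na^3}$. Hence the coefficient of $n^2$ is the sum of a three-body constant and a two-loop contribution that is the same for all potentials with given $a$ and $r_{\rm dd}$. The latter is of fourth order in these two lengths, so it can be read off from weak potentials.

For the potential (2), $\Lambda/\nu=8\pi a_0/r_0$ does not depend on the density, and the Born series is

$$
a=a_0\big[1-B_2\Lambda/\nu+B_3\Lambda^2/\nu^2-\cdots\big].
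$$

Insert Eqs. (8) and (9) into the energy per particle, $gn[(1-\epsilon)/2+e_1/\nu+e_2/\nu^2]$. The first terms of these equations replace $a_0-r_{\rm dd}$ by $a-r_{\rm dd}$ in the Hartree energy. Since

$$
\partial_a\big[a^{5/2}\mathcal Q_5(r_{\rm dd}/a)\big]=\tfrac52a^{3/2}\mathcal Q_3 ,
$$

the second term of Eq. (9) is exactly the shift $a_0\to a$ in the LHY energy. Thus all positive powers of $\Lambda$ are absorbed in $a$, as universality requires.

The remaining terms are proportional to $n^2$. Using $-2\ln\Lambda=\ln(8\pi na_0^3)+2\ln(r_0/a_0)$, we obtain Eq. (14), with

$$
D=384\pi^3a_0^3r_0\,I_\chi+12\pi a_0^4\Big[2W\ln\frac{r_0}{a_0}+P_\chi\Big]+\cdots .\tag{32}
$$

Here $\epsilon=r_{\rm dd}/a_0$, and the omitted terms vanish as $r_0/a_0\to\infty$.

For a strong potential, $D$ is fixed by few-body data, as in the short-range case [4,6]. Let $E_N(L)$ be the lowest gas-like level of $N$ particles in the periodic cube, with the same prescription for the dipolar zero mode. Compare two potentials with equal $a$ and $r_{\rm dd}$. At order $L^{-6}$, the two-gradient terms act on pairs only and cancel in $E_3-3E_2$. A change $\Delta D$ of the three-body coupling shifts $E_3$ by $\hbar^2\Delta D/(mL^6)$, and the energy per particle of the gas by $\hbar^2\Delta D\,n^2/(6m)$. Therefore

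$$
D=D_{\rm ref}+\frac m{\hbar^2}\lim_{L\to\infty}L^6\big[(E_3-3E_2)-(E_3-3E_2)_{\rm ref}\big].\tag{33}
$$

As the reference we take the potential (2) with the same $a$ and $r_{\rm dd}$ and with $r_0\gg a$, for which $D_{\rm ref}$ is given by Eq. (32). Equations (10), (11), (32) and (33) determine the third-order term without any further many-body input. At $\epsilon=0$, our $D$ differs from Tan's hypervolume [6] by terms fixed by two-body data.

## VI. Conclusion

We have obtained the complete third-order terms in the energy (14) and chemical potential (15) of the homogeneous dipolar Bose gas. For weak potentials with a dipolar tail and $\epsilon_{\rm dd}<1$, the two-loop energy is proved in the thermodynamic limit. The upper bound uses quasiparticles and the lower bound uses the density, and both lead to the same integral. Its short-range limit reproduces Wu's coefficient at $\epsilon_{\rm dd}=0$.

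Three limitations remain. The passage to a fixed strong potential rests on universality and is not proved. Theorem 1 excludes $\epsilon_{\rm dd}=1$, although $F$ and $W$ stay finite there. The integral (10) has not been evaluated numerically. Once it is tabulated, a two- and three-body calculation of Eq. (33) would give an equation of state through order $n^2$ that can be compared with Monte Carlo data with no fitted parameter.
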